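\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\alg}{\mathcal{A}}
\newcommand{\df}{\partial}
\newcommand{\ps}[1]{\mathbf{#1}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\pp}{\mathbb{P}}
\DeclareMathOperator{\area}{area}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{ex}{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Legendrian Knots in Circle Bundles]{A Short Construction of the
  Invariant of Legendrian Knots in Circle Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Sabloff attached a filtered differential graded algebra (DGA) to each
  Legendrian knot in a contact circle bundle, and proved that its stable
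  tame isomorphism type is a Legendrian isotopy invariant.  This paper
  gives a short, self-contained proof of that theorem for the same DGA,
  with all of its generators.  The equation $\df^2=0$ is the derivative
  of one identity among immersed polygons, proved by counting slit
  polygons in two ways.  Invariance follows from one substitution and
  two uses of a cancellation lemma.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Legendrian Knots and Their DGAs}

Two Legendrian knots may be smoothly isotopic, and share their classical
invariants, without being Legendrian isotopic.  In the standard contact
$\rr^3$, Chekanov \cite{chv} detected this with a DGA that is generated
by the crossings of a planar projection and whose differential counts
immersed polygons.  His algebra is the combinatorial form of the contact
homology of Eliashberg, Givental, and Hofer \cite{egh, ens}.

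Sabloff \cite{sab} carried the construction over to circle bundles whose
contact form is a connection.  There, every point of the knot lies on a
closed Reeb orbit.  The algebra has infinitely many generators, and the
polygon count must be supplemented by an ``internal'' differential.

\begin{thm}[Sabloff] \label{thm:main}
  To a Legendrian knot $L$ in a contact circle bundle there is
  associated a combinatorially defined filtered DGA.  Its stable tame
  isomorphism type depends only on the Legendrian isotopy class of $L$.
\end{thm}

The original proof is long.  For $\df^2=0$, it replaces each special
point of the diagram by an infinite lattice and classifies the
degenerations of disks in these lattices.  For invariance, it treats two
changes of labeling, two configurations of the triple-point move, and a
double-point move that takes five steps.  The later extension to Seifert
fibered spaces \cite{ls} retains only the short Reeb chords, and the
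theory for general circle-fibered manifolds \cite{bcsw} relies on
holomorphic curves.  The goal of this paper is a short proof of
Theorem~\ref{thm:main} for the full algebra of \cite{sab}.

\subsection{Polygons and the Master Equation}

The proof has three ingredients.
\begin{enumerate}
\item Every edge of the diagram carries a power series, and this series
  changes by a quadratic term at each crossing.  The internal
  differential then has the same form on every letter.  The extra
  generators may be placed anywhere, and so can be kept away from any
  Reidemeister move.
\item The equation $\df^2=0$ follows by differentiating one ``master
  equation''.  To prove the master equation, take a polygon with a slit
  and move the tip of the slit half an edge forward or half an edge
  back.  No cut has to be followed across the polygon, and no winding
  numbers enter.
\item A polygon can meet the site of a Reidemeister move in only a few
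  shapes, and a list of these shapes settles the move.
\end{enumerate}

Several ideas come from earlier work.  The DGA, its packaging in power
series, and the substitution for the triple-point move are Sabloff's.
The closest precedent for (1) and (2) is Ng's rational symplectic field
theory in $\rr^3$ \cite{ng, ng2}, which draws on the string topology
program of Cieliebak and Latschev \cite{cl}.  The sum of cyclic words,
the insertion operation $\iota$, and the form of the master equation are
taken from there.  Indeed, with one mark and up to conventions, the
formulas below are those of Ng's curved DGA with an element $\ps{d}$
adjoined to absorb the curvature.  Slit disks are the usual picture of a
one-dimensional moduli space \cite{chv, ens}.  The cancellation lemma,
and the gluing of disks through the neck of a double-point move, go back
to Chekanov; see \cite{en} for countably generated algebras.  The
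contribution here is the reduction of Theorem~\ref{thm:main} to these
ideas, with local proofs that work on any closed surface.  No result of
the papers above is assumed.

Section~\ref{sec:geom} describes diagrams and polygons.
Section~\ref{sec:defn} defines the DGA, identifies it with Sabloff's,
and states Theorems~\ref{thm:dga} and~\ref{thm:inv}, which together are
the precise form of Theorem~\ref{thm:main}.  They are proved in
Sections~\ref{sec:d2} and~\ref{sec:inv}.

\section{Geometry of Contact Circle Bundles} \label{sec:geom}

\subsection{Diagrams}

A \textbf{contact circle bundle} is a principal circle bundle
$\pi:E\to F$ over a closed oriented surface, with a connection form
$\alpha$ such that $d\alpha=\pi^*\omega$ for a positive area form
$\omega$.  Scale $\alpha$ so that the fibers, which are the Reeb orbits,
have length $1$.  A Legendrian knot $L$ projects to an immersed curve
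$\Gamma\subset F$.  After a small Legendrian isotopy, the only
singularities of $\Gamma$ are transverse double points, called
\textbf{crossings}.

Choose a nonempty finite set of \textbf{marks} on $\Gamma$, away from
the crossings, and give each mark a direction along $\Gamma$.  The marks
cut $L$ into \textbf{arcs}.  The marks and crossings together cut
$\Gamma$ into \textbf{edges}.

At a crossing, number the four ends of edges $e_0,\dots,e_3$
counter-clockwise, with indices modulo $4$.  Let $Q_i$ be the quadrant
between $e_i$ and $e_{i+1}$.  A path that turns left around $Q_i$
arrives along $e_{i+1}$ and leaves along $e_i$.  The \textbf{letter}
$x_i$ of $Q_i$ is the family of Reeb chords that run from the strand of
$e_i$ to the strand of $e_{i+1}$.  Thus $x_{i+2}=x_i$, and each crossing
has two letters, written $x$ and $\bar x$.  The chords in the family $x$
are $x^0,x^1,\dots$, and their lengths satisfy
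\[
  l(x^k)=l(x)+k,\qquad 0<l(x)<1,\qquad l(x)+l(\bar x)=1.
\]

\subsection{Polygons}

Consider maps $f:(D^2,\df D^2)\to(F,\Gamma)$, up to reparameterization,
that are orientation-preserving immersions on the interior.  Near a
boundary point, $f$ should cover one side of $\Gamma$ or, at a crossing,
some number of consecutive quadrants.  That number is the
\textbf{angle}.

\begin{defn}
  A \textbf{polygon} $P$ is such a map in which every angle is $1$ (a
  \textbf{corner}) or $2$ (a \textbf{straight pass}).  Set
  \[
    \nu(P)=\area(P)+\sum_{\text{corners}} l(x),
  \]
  where $\area(P)=\int f^*\omega$ and $x$ is the letter of the quadrant
  covered by the corner.
\end{defn}

\begin{lem} \label{lem:polygons}
  The number $\nu(P)$ is a positive integer.  Only finitely many
  polygons have area below a given bound.  A polygon has no nontrivial
  automorphisms.
\end{lem}

\begin{proof}
  Lift the boundary of $P$ to $L$, and close it up by running backward
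  along $x^0$ at each corner.  By Stokes' theorem, this loop winds
  $-\nu(P)$ times around the fiber of the trivial bundle $f^*E$.  Next,
  triangulate $F$ with $\Gamma$ as a subcomplex.  A polygon of bounded
  area is glued from boundedly many copies of the triangles.  Finally,
  an automorphism has a fixed point by Brouwer's theorem.  Its fixed set
  is open, since $f$ is locally injective, and so is the whole disk.
\end{proof}

The same formula defines an integer $\nu(R)$ for each region $R$ of
$F\setminus\Gamma$; these integers are equivalent to the ``defects'' of
\cite{sab}.  Suppose that $P$ covers $R$ with multiplicity $m_R$, has
$s$ straight passes, and has $t$ interior points over crossings.  Then
$\nu(P)=\sum m_R\,\nu(R)-s-2t$.  Hence $\nu(P)$ can be read off from a
diagram whose regions are labeled by integers.

\section{A Combinatorial Definition of the Invariant} \label{sec:defn}

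\subsection{The Algebra}

\subsubsection{Generators}

All coefficients lie in $\zz_2$.  A \textbf{series} is a sum
$\sum a_sT^s$ over real $s\ge0$ with finitely many terms below any
bound.  To each letter $x$, each mark, and each edge $e$, attach
respectively
\[
  \ps{x}=\sum_{k\ge0}x^kT^{l(x)+k},\qquad
  \ps{g}=1+\sum_{k\ge1}c^kT^k,\qquad
  \ps{d}_e=\sum_{k\ge1}d_e^kT^k.
\]
At a crossing, write $\ps{d}_i$ for the series of the edge $e_i$.

\begin{defn}
  The unital associative algebra $\alg$ is generated by the coefficients
  of these series, subject to the relations
  \begin{equation} \label{eq:jump}
    \ps{d}_i+\ps{d}_{i+2}=\ps{x}_{i+1}\ps{x}_i
  \end{equation}
  at every crossing.
\end{defn}

In words, the edge series changes by $\ps{x}\bar{\ps{x}}$ as a strand
passes a crossing, where $x$ is the letter of a left turn off that
strand.  Choose one \textbf{base edge} in each arc.  The relations
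determine the other edge series uniquely.  Thus $\alg$ is free on the
$x^k$, the $c^k$, and the $d^k_e$ of the base edges; these are its
\textbf{generators}.

The \textbf{length} of a generator is the exponent of $T$ that
accompanies it.  Its \textbf{level} is its superscript, which is the
integer part of its length.  The filtration $F^k\alg$ is spanned by the
monomials of total level at most $k$.

The exponents of $\ps{x}$, $\ps{g}-1$, or $\ps{d}_e$ are all of the
positive numbers in one coset of $\zz$.  A homomorphism or derivation
may therefore be specified by sending each of these to a series whose
exponents are positive and lie in the same coset.  In every series used
below, the coefficient of $T^s$ is a sum of monomials of total length at
most $s$.  Maps specified by such series automatically preserve the
filtration.

\subsubsection{Grading}

Let $\pp=\pi^*\pp(TF)$ be the bundle of lines in the contact planes, a
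torus bundle over $F$.  The tangent lines of $L$ form a loop
$\hat L\subset\pp$.  Degrees lie in the group
\[
  G=H_1(\pp,\hat L)=H_1(\pp)/\langle[\hat L]\rangle,
\]
which is unchanged by Legendrian isotopy.  Let $\kappa\in G$ be the
class of a Reeb orbit, and $\lambda$ the class of a counter-clockwise
half-turn of the line.  Define $|x^k|$ to be the class of the path that
follows the chord while the line turns clockwise, by less than a
half-turn, from one tangent line of $L$ to the other.  Set
$|c^k|=k\kappa$ and $|d_e^k|=k\kappa-\lambda$.  Then
\begin{equation} \label{eq:dualdeg}
  |x^j|+|\bar x^k|=(j+k+1)\kappa-\lambda,
\end{equation}
so the relations \eqref{eq:jump} are homogeneous.

\subsection{The Differential}

\subsubsection{Words}

Let $\gamma$ be a path in $\Gamma$ that goes straight or turns left at
each crossing.  Its \textbf{word} $w(\gamma)$ records, from left to
right, the symbol $\ps{x}$ for each turn and the symbol $\ps{g}^{\pm1}$
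for each mark.  The exponent is $+1$ if $\gamma$ follows the direction
of the mark.  Words are formal products, subject only to cancellation of
$\ps{g}$ with $\ps{g}^{-1}$, and may be evaluated as series.  Write
$[w]$ for a word up to cyclic rotation.  Reading boundaries
counter-clockwise, define
\[
  \Phi=\sum_P T^{\area(P)}[w(P)].
\]
Any word read from a polygon $P$ will be weighted by $T^{\area(P)}$.

For a letter $x$ and for a mark with series $\ps{g}$, define the
\textbf{cyclic derivatives}
\[
  \nabla_x[w]=\sum_{w=u\ps{x}v}vu,\qquad
  \nabla_g[w]=\sum_{w=u\ps{g}v}\ps{g}vu
             +\sum_{w=u\ps{g}^{-1}v}vu\ps{g}^{-1}.
\]
Both are well defined, since an adjacent pair $\ps{g},\ps{g}^{-1}$
contributes two equal terms to $\nabla_g$.  By Lemma~\ref{lem:polygons},
$\nabla_x\Phi$ counts polygons with a distinguished $x$ corner.

For an edge $e$, let $W_e$ be the sum, over all polygons and all
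passages of the boundary along $e$ in either direction, of the word read
once around from that passage.  If $e$ and $e'$ are the edges before and
after a mark, then
\begin{equation} \label{eq:Wmark}
  W_e=\nabla_g\Phi,\qquad W_e\,\ps{g}=\ps{g}\,W_{e'}.
\end{equation}

\subsubsection{The Internal and External Differentials}

\begin{defn} \label{defn:diff}
  Let $\df=\df_0+\df_1$, where the \textbf{internal} differential
  $\df_0$ and the \textbf{external} differential $\df_1$ are the
  derivations given by
  \begin{align*}
    \df_0\ps{x}_i&=\ps{d}_{i+1}\ps{x}_i+\ps{x}_i\ps{d}_i,
      &\df_1\ps{x}&=\nabla_{\bar x}\Phi,\\
    \df_0\ps{g}&=\ps{d}_e\ps{g}+\ps{g}\ps{d}_{e'},
      &\df_1\ps{g}&=0,\\
    \df_0\ps{d}_e&=\ps{d}_e^2,
      &\df_1\ps{d}_e&=W_e.
  \end{align*}
  In the second line, $e$ and $e'$ are the edges before and after the
  mark.
\end{defn}

A polygon $P$ contributes to $\df_1x^k$ those monomials whose
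superscripts sum to $k+1-\nu(P)$.  It contributes to $\df_1d_e^k$ those
whose superscripts sum to $k-\nu(P)$.  By Lemma~\ref{lem:polygons},
these are finite sums, and they account for every term of the series.
In particular, \emph{the differential depends on lengths and areas only
through the integers $\nu$.}

\begin{lem}
  The derivations $\df_0$ and $\df_1$ are well defined on $\alg$.
\end{lem}

\begin{proof}
  By \eqref{eq:jump}, the formulas for $\df_0\ps{x}_i$ and
  $\df_0\ps{x}_{i+2}$ differ by two copies of
  $\ps{x}_i\ps{x}_{i+1}\ps{x}_i$, and so they agree.  Further, $\df_0$
  respects \eqref{eq:jump}, because
  \[
    \df_0(\ps{x}_{i+1}\ps{x}_i)
    =\ps{d}_{i+2}\ps{x}_{i+1}\ps{x}_i+\ps{x}_{i+1}\ps{x}_i\ps{d}_i
    =\ps{d}_{i+2}^2+\ps{d}_i^2.
  \]

  Let $V_i$ count polygons with a distinguished corner in $Q_i$, each
  read from that corner with the corner omitted.  Let $S_i=S_{i+2}$
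  count polygons with a distinguished straight pass on the strand of
  $e_i$, each read from that pass.  A boundary that runs along $e_i$
  goes straight at the crossing, has just turned around $Q_i$, or is
  about to turn around $Q_{i-1}$.  Writing $W_i$ for $W_{e_i}$, this
  gives
  \begin{equation} \label{eq:WVS}
    W_i=S_i+V_i\ps{x}_i+\ps{x}_{i+1}V_{i-1},\qquad
    \df_1\ps{x}_i=V_{i-1}+V_{i+1}.
  \end{equation}
  Hence $W_i+W_{i+2}=\df_1(\ps{x}_{i+1}\ps{x}_i)$, as required.
\end{proof}

Note that
$\df_0\ps{g}^{-1}=\ps{d}_{e'}\ps{g}^{-1}+\ps{g}^{-1}\ps{d}_e$.
Reversing the direction of a mark therefore only renames $\ps{g}$ as
$\ps{g}^{-1}$.

\begin{thm} \label{thm:dga}
  The derivation $\df$ preserves the filtration, has degree $-\lambda$,
  and satisfies $\df^2=0$.
\end{thm}

The last assertion is proved in Section~\ref{sec:d2}.

\begin{proof}[Proof of the first two assertions]
  The filtration is preserved because $\df$ does not increase length.
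  The degree of $\df_0$ is clear from the definitions.  For $\df_1$,
  expand the word of a polygon $P$ and take a monomial whose
  superscripts sum to $K$.  Follow the boundary of $P$ along $\hat L$,
  running backward along the paths that define the degrees of the
  factors.  The resulting loop lies in the trivial torus bundle
  $f^*\pp$.  Its line makes one full turn, as for any immersed disk, and
  it winds $-\nu(P)-K$ times around the fiber of $E$.  The monomial thus
  has degree $(\nu(P)+K)\kappa-2\lambda$.

  For a term of $\df_1d_e^k$, this is
  $k\kappa-2\lambda=|d_e^k|-\lambda$.  For a term of $\df_1x^k$, it is
  $(k+1)\kappa-2\lambda$ once the omitted corner is filled in by
  $\bar x^0$.  Removing $\bar x^0$ leaves $|x^k|-\lambda$, by
  \eqref{eq:dualdeg}.
\end{proof}

\subsection{Comparison with Sabloff's DGA, and an Example}

In \cite{sab}, the segments of $\Gamma$ between crossings are labeled
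alternately by points $c_i$ and $d_i$, and each $c_i$ has a transverse
arrow.  Put a mark at each $c_i$, directed so that the arrow points to
its left, and take the edges containing the $d_i$ as base edges.  The
letter of a quadrant is its negative label in \cite{sab}.

Now replace $T^{l(x)+k}$ by $T^k$ in each series $\ps{x}$.  The weight
of a polygon becomes $T^{\nu-1}$ in $\df_1\ps{x}$ and $T^{\nu}$ in
$\df_1\ps{d}_e$.  In both cases this is $T^{-n}$, where $n$ is the
defect, so $\df_1$ is the external differential of
\cite[Definition~3.7]{sab}.  At a crossing, let $a$ be the letter of the
quadrant between the two base edges, and let $b=\bar a$.  The other two
edges carry $\ps{d}+\ps{ab}T$ and $\ps{d}'+\ps{ba}T$, so
\[
  \df_0\ps{a}=\ps{da}+\ps{ad}',\qquad
  \df_0\ps{b}=\ps{d}'\ps{b}+\ps{bd}+\ps{bab}T.
\]
Substituting the same edge series into $\df_0\ps{g}$ gives the remaining
formula of \cite[Definition~3.10]{sab}.  The two filtered differential
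algebras are therefore identical.

\begin{rem}
  The only relation between $\kappa$ and $\lambda$ in $H_1(\pp)$ is
  $e(E)\kappa+2\chi(F)\lambda=0$, where $e(E)$ is the Euler number.  A
  chord $x^k$ with a contractible capping path of rotation $r$ and
  defect $n$ has degree $(2r-\frac12)\lambda+(k+n)\kappa$.  Setting
  $\lambda=1$ and $\kappa=-2\chi(F)/e(E)$ recovers the numerical grading
  of \cite[Definition~3.4]{sab}, with ambiguity $[\hat L]$.  If $\Gamma$
  is not contractible, the chords graded there lift, with both ends on a
  closed lift of $L$, to the annulus that covers $F$ with fundamental
  group generated by $\Gamma$.  Over that annulus, the grading group is
  $\zz\kappa\oplus\zz\lambda$ and there is no ambiguity.  The degree
  computations in this paper take place over disks, so they hold in the
  cover as well.
\end{rem}

\begin{ex}
  Let $\Gamma\subset S^2$ be a figure eight whose lobes have areas
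  $A_1,A_2$ and letter $a$, and whose third region has area $B$.  Put
  the base edge on the first lobe and a counter-clockwise mark on the
  second.  The only polygons are the three regions, so
  $\Phi=T^{A_1}[\ps{a}]+T^{A_2}[\ps{ga}]+T^B[\ps{bg}^{-1}\ps{b}]$ and
  \begin{align*}
    \df\ps{a}&=\ps{da}+\ps{ad}+T^B(\ps{bg}^{-1}+\ps{g}^{-1}\ps{b}),\\
    \df\ps{b}&=\ps{db}+\ps{bd}+\ps{bab}+T^{A_1}+T^{A_2}\ps{g},\\
    \df\ps{g}&=(\ps{d}+\ps{ba})\ps{g}+\ps{g}(\ps{d}+\ps{ab}),\\
    \df\ps{d}&=\ps{d}^2+T^{A_1}\ps{a}+T^B\ps{bg}^{-1}\ps{b}.
  \end{align*}
  This agrees with the computation in \cite[Section~3.3]{sab}.
\end{ex}

\subsection{Algebraic Notions}

Algebras here are free, graded, and filtered by level, with finitely
many generators of each level.  All isomorphisms preserve the grading
and the filtration.  An automorphism is \textbf{elementary} if it adds
to one generator $y$ an element not involving $y$, and fixes the other
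generators.  An isomorphism is \textbf{tame} if, after matching
generators, it is a composition $\cdots\circ\varphi_2\circ\varphi_1$ of
elementary automorphisms, finitely many of which act at each level.  A
\textbf{stabilization} adjoins free generators $u^k,v^k$ of level $k$,
for all $k\ge k_0$, with $\df u^k=v^k$ and $\df v^k=0$.  Two DGAs are
\textbf{stable tame isomorphic} if they are related by a tame
isomorphism of DGAs after finitely many stabilizations of
each.\footnote{Tame automorphisms form a group, so this is an
  equivalence relation.  Indeed, conjugating an elementary automorphism
  by one of lower level gives an elementary automorphism.  A product of
  tame automorphisms and their inverses can therefore be sorted by
  level.}

\begin{thm} \label{thm:inv}
  The stable tame isomorphism type of $(\alg,\df)$ is independent of the
  marks, their directions, and the base edges, and it is invariant under
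  Legendrian isotopy of $L$.
\end{thm}

Since every map is filtered, the same then holds for the sub-DGA
$F^0\alg$.  The proof is in Section~\ref{sec:inv} and uses two algebraic
facts.

First, list the generators in a sequence.  Call an automorphism
\textbf{triangular} if it adds to each generator an element involving
only earlier generators.  A triangular automorphism is tame: make the
changes one generator at a time, in order.  The second fact is the
following.

\begin{lem}[Cancellation] \label{lem:cancel}
  Let the generators of a DGA $\alg$ be listed so that each $\df y$
  involves only generators before $y$.  Let $(u_j,v_j)$ be disjoint
  pairs of generators of equal level such that $\df u_j+v_j$ involves
  only generators before $v_j$.  Then
  $\mathcal{B}=\alg/(u_j,\df u_j)_j$ is free on the remaining
  generators.  Further, $\alg$ is tame isomorphic to the DGA obtained by
  freely adjoining the $u_j,v_j$ to $\mathcal{B}$, with differential
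  $u_j\mapsto v_j\mapsto0$.
\end{lem}

\begin{proof}
  After a triangular change of generators, $\df u_j=v_j$.  This proves
  the first claim.  Move each $u_j$ to the place immediately after
  $v_j$; it remains true that $\df y$ involves only generators before
  $y$.

  Let $\tau$ be the endomorphism that kills all $u_j,v_j$ and fixes the
  remaining generators.  The differential $\df'$ described in the
  statement is $\tau\df$ on the remaining generators.  Define a linear
  map $H$ as follows.  If the first factor of a monomial that lies in
  $\{u_j,v_j\}_j$ is some $v_j$, replace it by $u_j$.  Send all other
  monomials to $0$.  Then $\df'H+H\df'=1+\tau$ and $\tau H=0$.

  Define a homomorphism $\varphi$ recursively by fixing the $u_j,v_j$
  and setting
  \[
    \varphi(y)=y+H\varphi(\df y)
  \]
  on the remaining generators.  It preserves degree and filtration, it
  is triangular because $u_j$ immediately follows $v_j$, and
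  $\tau\varphi=\tau$.  The equation $\df'\varphi=\varphi\df$ holds on
  the $u_j,v_j$.  If it holds on the generators before $y$, then
  $\varphi\df y$ is a $\df'$-cycle, and so
  \[
    \df'\varphi y=\tau\df y+(1+\tau)\varphi\df y=\varphi\df y. \qedhere
  \]
\end{proof}

For the DGA of a knot, list the generators by length, with the $c^k$
last among those of equal length.  This list satisfies the first
hypothesis of the lemma.  Indeed, apart from the linear terms $d_e^k$ of
$\df c^k$, each monomial of $\df y$ is a product of generators shorter
than $y$.

\section{Proof that $\alg$ is a DGA} \label{sec:d2}

\subsection{The Master Equation}

For a path $\gamma$, let $\iota w(\gamma)$ be the sum of the words
obtained by choosing one straight pass of $\gamma$ and inserting there
the term $\ps{x}\bar{\ps{x}}$ of \eqref{eq:jump}.  This operation
depends on the path and not just on its word.  Apply it term by term to
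sums such as $\Phi$, $W_e$, and $V_i$.

\begin{prop} \label{prop:master}
  As sums of cyclic words,
  \begin{equation} \label{eq:master}
    \iota\Phi=\Theta,\qquad\text{where}\quad
    \Theta=\sum_{\text{crossings}}
      [\nabla_x\Phi\cdot\nabla_{\bar x}\Phi].
  \end{equation}
\end{prop}

\begin{proof}
  If there are no crossings, both sides vanish.  Otherwise, choose an
  unmarked midpoint on each segment of $\Gamma$ between crossings,
  dividing it into two \textbf{half-segments}.

  A \textbf{slit polygon} is defined like a polygon, except at one
  boundary point, the \textbf{tip}.  The tip lies over a midpoint, the
  boundary reverses direction there, and the disk covers a full
  neighborhood slit along $\Gamma$.  Thus two boundary arcs run from the
  tip over the \textbf{rear} half-segment, and one interior arc runs
  from the tip over the \textbf{front} half-segment.  A \textbf{folded
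  polygon} is defined like a polygon, except that exactly one angle is
  $4$.

  Let $\Sigma$ and $Z$ be the sums of the weighted cyclic words of all
  slit polygons and all folded polygons, respectively.  The tip and the
  point of angle $4$ contribute no symbol.  As in
  Lemma~\ref{lem:polygons}, there are finitely many of these disks below
  any area.  The proof computes $\Sigma$ in two ways.  The cutting and
  gluing involved preserve area.  They also add or remove a backtrack in
  the boundary, but the marks on a backtrack cancel.

  \emph{Advance the tip.}  Cut along the front arc, which ends at a
  point $q$ over a crossing.  There are two cases.
  \begin{itemize}
  \item If $q$ is interior, the result is a folded polygon.  Each folded
    polygon arises exactly once: to invert the cut, glue together the
    two boundary half-segments at its point of angle $4$.
  \item If $q$ is on the boundary, it is a straight pass, since a corner
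    has no interior half-segment.  The cut then separates the disk into
    two polygons, which have corners at $q$ with letters $x$ and
    $\bar x$.  Conversely, an $x$ quadrant and an $\bar x$ quadrant
    share exactly one half-segment at their crossing.  Any two polygons
    with such distinguished corners glue along it to form a slit
    polygon.
  \end{itemize}
  Therefore $\Sigma=Z+\Theta$.

  \emph{Retract the tip.}  Glue the two rear arcs together.  Their far
  ends are distinct points, since otherwise the boundary would reverse
  direction a second time.  So the result is again a disk.  The far
  ends, of angles $\theta_1,\theta_2\in\{1,2\}$, merge into one boundary
  point of angle $\theta_1+\theta_2$.  The seam is an interior
  half-segment dividing this angle into $\theta_1$ and $\theta_2$, and
  cutting along it inverts the construction.  There are three cases.
  \begin{itemize}
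  \item If $\theta_1=\theta_2=2$, the result is a folded polygon.  Each
    arises once.
  \item If $\{\theta_1,\theta_2\}=\{1,2\}$, the result has one angle
    equal to $3$.  Each such disk arises twice, once for each interior
    half-segment at that point.  The two cuts leave corners in opposite
    quadrants, which have the same letter, so the two words cancel.
  \item If $\theta_1=\theta_2=1$, the result is a polygon with a
    distinguished straight pass.  Each arises once, and the two corners
    of the slit polygon insert $\ps{x}\bar{\ps{x}}$ at the pass.
  \end{itemize}
  Therefore $\Sigma=Z+\iota\Phi$.
\end{proof}

\subsection{Differentiating the Master Equation}

For every symbol $\ps{y}$ in the word of a path,
$\df_0\ps{y}=\ps{d}_{\rm in}\ps{y}+\ps{y}\ps{d}_{\rm out}$, where
``in'' and ``out'' are the edges traversed just before and just after
it.  This formula and $\df_0\ps{d}_e=\ps{d}_e^2$ give $\df_0^2=0$.  They
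also make $\df_0$ telescope along a path $\gamma$ from an edge $e$ to an
edge $e'$.  The edge series cancel between consecutive symbols, except
for their changes at straight passes:
\begin{equation} \label{eq:telescope}
  \df_0w(\gamma)=\ps{d}_e\,w(\gamma)+w(\gamma)\,\ps{d}_{e'}
    +\iota w(\gamma).
\end{equation}

Next, if $y$ is a letter or a mark, then
\begin{equation} \label{eq:dTheta}
  \nabla_y\Theta=\df_1\nabla_y\Phi.
\end{equation}
Indeed, a term on the left consists of two polygons with distinguished
corners $x$ and $\bar x$, and a further occurrence of $y$ on one of
them.  Its word is read around that polygon from $y$, with the
distinguished corner replaced by the word of the other polygon.  These
are exactly the terms that the Leibniz rule produces on the right.

\begin{proof}[Proof that $\df^2=0$]
  It suffices to check the generating series.  For a mark,
  $\df^2\ps{g}=W_e\ps{g}+\ps{g}W_{e'}=0$ by \eqref{eq:Wmark}.

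  For the edge series, direct all marks along one orientation of $L$,
  and take as base edges those just before the marks.  For such an edge,
  \eqref{eq:Wmark}, \eqref{eq:telescope}, and \eqref{eq:dTheta} give
  \[
    \df^2\ps{d}_e=\df_1(\ps{d}_e^2)+\df_0W_e+\df_1W_e
      =\iota W_e+\df_1W_e=\nabla_g(\iota\Phi+\Theta)=0.
  \]

  For a letter $x_0$, set $V=\df_1\ps{x}_0=V_1+V_3$.  The paths counted
  by $V_i$ run from $e_i$ to $e_{i+1}$.  Apply \eqref{eq:telescope},
  then \eqref{eq:jump}, then \eqref{eq:WVS}:
  \begin{align*}
    (\df_0\df_1+\df_1\df_0)\ps{x}_0
    &=\iota V+\ps{d}_1V_1+V_1\ps{d}_2+\ps{d}_3V_3+V_3\ps{d}_0\\
    &\qquad+\ps{d}_1V+V\ps{d}_0+W_1\ps{x}_0+\ps{x}_0W_0\\
    &=\iota V+(W_1+V_1\ps{x}_1)\ps{x}_0+\ps{x}_0(W_0+\ps{x}_1V_3)\\
    &=\iota V+S_1\ps{x}_0+\ps{x}_0S_0.
  \end{align*}
  This equals $\nabla_{x_1}\iota\Phi$.  The term $\iota V$ comes from
  differentiating at a corner, and the other two come from
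  differentiating at an inserted symbol of $[\ps{x}_0\ps{x}_1S_1]$ or
  $[\ps{x}_1\ps{x}_0S_0]$.  By \eqref{eq:dTheta},
  $\df_1^2\ps{x}_0=\nabla_{x_1}\Theta$.  Hence
  $\df^2\ps{x}_0=\nabla_{x_1}(\iota\Phi+\Theta)=0$.
\end{proof}

\section{Proof of Invariance} \label{sec:inv}

\subsection{Choices of Marks and Base Edges}

Changing a base edge adds a sum of terms $\ps{x}\bar{\ps{x}}$ to a
generating series.  Reversing a mark replaces $\ps{g}$ by $\ps{g}^{-1}$.
Each change adds products of shorter generators to a generator, and so
is triangular.

Suppose that there are at least two marks.  The edges $e$ and $e'$ on
the two sides of a given mark then lie in different arcs.  Take both as
base edges, and list $d_{e'}^k$ before $d_e^k$.  Since
\[
  \df c^k=d_e^k+d_{e'}^k+(\text{products of shorter generators}),
\]
Lemma~\ref{lem:cancel} applies to the pairs $(c^k,d_e^k)$.  The quotient
sets $\ps{g}=1$ and $\ps{d}_e=\ps{d}_{e'}$, which gives the DGA of the
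diagram with this mark erased.  Any two nonempty sets of marks are
related by adding and erasing marks, so the first part of
Theorem~\ref{thm:inv} follows.

\subsection{Legendrian Isotopy}

\subsubsection{Generic Isotopies}

Legendrian knots near $L$ are $1$-jets of functions $h$ on $L$, and they
project to the graphs of $dh$.  The jets of $dh$ at finitely many points
are unconstrained, so multijet transversality applies just as it does
for arbitrary curves.  A Legendrian isotopy may therefore be perturbed
so that its projection is generic except at finitely many times.  At
each of these times, it crosses one triple point or one simple tangency.
In between, the integers $\nu$ are constant, and hence so is the DGA.

Let $\Gamma$ and $\Gamma'$ be the diagrams on the two sides of a
critical time.  Identify them outside a small disk $U$ around the
singular point.  Use a single mark, outside $U$, with the edge before it
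as base edge.  Primes will denote objects attached to $\Gamma'$.

In the series for both diagrams, \emph{use the limits of the lengths and
areas at the critical time}.  This leaves the integers $\nu$, and hence
both DGAs, unchanged.  Each $l(x)$ still lies in $(0,1)$, because the
knot remains embedded.  The vanishing triangle or bigon now has area
$0$, and every other region has positive area.  The area of a polygon is
thus determined by its part outside $U$.

A \textbf{piece} of a polygon $f$ is a component of $f^{-1}(U)$.  The
strands cut $U$ into disks, called \textbf{cells}, and each piece is
glued from copies of cells.

\subsubsection{Triple-Point Move}

Draw $U$ as a round disk and the strands as straight lines
$\ell_0,\ell_1,\ell_2$.  Number their ends $h_0,\dots,h_5$
counter-clockwise, so that $\ell_j$ joins $h_j$ to $h_{j+3}$.  Let $a_j$
be the letter of a left turn from $\ell_{j+1}$ to $\ell_j$, and let
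$b_j=\bar a_j$.  Indices of $\ell,a,b$ are taken modulo $3$, and all
others modulo $6$.  In both diagrams, the small triangle has word
$[\ps{a}_2\ps{a}_1\ps{a}_0]$.

The \textbf{narrow sector} $j$ is bounded by the rays toward $h_j$ and
$h_{j+1}$, and has letter $a_j$.  The \textbf{wide sector} $j$ is
bounded by the rays toward $h_j$ and $h_{j+2}$, and has letter
$b_{j+2}$.  Call $j$ \textbf{full} if the narrow sector $j$ contains the
triangle.  The full indices are the even ones in one diagram and the odd
ones in the other.

Each point of a piece has a neighborhood that maps homeomorphically onto
a convex set.  A shortest path in the piece therefore maps to a straight
segment, so the piece is embedded with convex image.  (This is the
classical argument of Tietze and Nakajima.)  The image is then $U$
intersected with some of the six half-planes bounded by the lines.  So a
piece is one of the following: all of $U$; one side of a line; a wide
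sector; a narrow sector; a full narrow sector with the triangle removed;
or the triangle.

Consequently, the words of the pieces that meet $\df U$ exactly in the
arc from $h_j$ to $h_{j+1}$ add up to
\[
  \ps{m}_j=\begin{cases}
    \ps{a}_j+\ps{b}_{j+1}\ps{b}_{j+2} & \text{if $j$ is full,}\\
    \ps{a}_j & \text{otherwise.}
  \end{cases}
\]
Define $\varphi:\alg\to\alg'$ by
\[
  \varphi(\ps{a}_j)=\ps{a}_j+\ps{b}_{j+1}\ps{b}_{j+2},
\]
fixing all other generators.  Then $\varphi(\ps{m}_j)=\ps{m}_j'$.  At
the critical time, a $b_{j+2}$ chord followed by a $b_{j+1}$ chord is an
$a_j$ chord, and their clockwise rotations add.  Thus $\varphi$ is well
defined, graded, filtered, and triangular.

\begin{lem}
  The map $\varphi$ is a chain map.
\end{lem}

\begin{proof}
  Let $\Psi$ be the part of $\Phi$ that comes from polygons other than
  the triangle.  Write $\df=\df_\Psi+\df_{\rm loc}$, where $\df_\Psi$ is
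  the contribution of $\Psi$.  Thus $\df_{\rm loc}$ is $\df_0$ together
  with the terms $\ps{b}_j\mapsto\ps{a}_{j+2}\ps{a}_{j+1}$ from the
  triangle.  The two parts are treated separately.

  \emph{The part $\df_\Psi$.}  Shrinking the triangle turns each polygon
  of $\Psi$ into a polygon on the singular projection.  Conversely, such
  a polygon is resolved by choosing, independently at each of its
  corners at the triple point, a piece that meets $\df U$ in the given
  arc.  So $\Psi$ is the sum over the polygons of the singular
  projection, with $\ps{m}_j$ at narrow corners and $\ps{b}_{j+2}$ at
  wide ones.  The same holds for $\Psi'$, and hence $\Psi'=\varphi\Psi$.

  By the chain rule, $\nabla_y\Psi'=\varphi\nabla_y\Psi$ when $y$ is the
  mark or any letter other than the $b_j$, while
  \[
    \nabla_{b_j}\Psi'=\varphi\nabla_{b_j}\Psi
      +\ps{b}_{j+1}\nabla_{a_{j+2}}\Psi'
      +(\nabla_{a_{j+1}}\Psi')\,\ps{b}_{j+2}.
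  \]
  The last two terms are $\df_\Psi'(\ps{b}_{j+1}\ps{b}_{j+2})$.
  Therefore $\varphi\df_\Psi=\df'_\Psi\varphi$ on every generator.

  \emph{The part $\df_{\rm loc}$.}  Let $\ps{d}_j$ now denote the edge
  series at $h_j$.  In both diagrams, and for all $j$,
  \begin{align}
    \ps{d}_j+\ps{d}_{j+3}
      &=\ps{b}_j\ps{m}_j+\ps{m}_{j+2}\ps{b}_{j+2},\label{eq:t1}\\
    \df_{\rm loc}\ps{m}_j
      &=\ps{d}_{j+1}\ps{m}_j+\ps{m}_j\ps{d}_j,\label{eq:t2}\\
    \df_{\rm loc}\ps{b}_{j+2}
      &=\ps{d}_{j+2}\ps{b}_{j+2}+\ps{b}_{j+2}\ps{d}_j
        +\ps{m}_{j+1}\ps{m}_j.\label{eq:t3}
  \end{align}
  For \eqref{eq:t1}, the two crossings on $\ell_j$ contribute
  $\ps{b}_j\ps{a}_j+\ps{a}_{j+2}\ps{b}_{j+2}$, and the cubic terms on
  the right cancel when present.

  For \eqref{eq:t2}, apply \eqref{eq:telescope} to the boundaries of the
  pieces.  Straight passes occur only on a full narrow sector.  They
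  give $\ps{b}_{j+1}\ps{a}_{j+1}\ps{a}_j+\ps{a}_j\ps{a}_{j+2}\ps{b}_{j+2}$,
  which cancels the triangle's contribution to
  $\df_{\rm loc}(\ps{b}_{j+1}\ps{b}_{j+2})$.

  For \eqref{eq:t3}, the wide sector has one straight pass.  It gives
  $\ps{a}_{j+1}\ps{b}_{j+1}\ps{b}_{j+2}$ if $j$ is full, and
  $\ps{b}_{j+2}\ps{b}_j\ps{a}_j$ if not.  Adding the triangle's term
  $\ps{a}_{j+1}\ps{a}_j$ yields $\ps{m}_{j+1}\ps{m}_j$ in either case.

  Follow the knot from the base edge.  By \eqref{eq:jump} and
  \eqref{eq:t1}, $\varphi(\ps{d}_e)=\ps{d}_e'$ for every edge other than
  the sides of the triangle.  Thus $\varphi$ commutes with
  $\df_{\rm loc}$ on the generators outside $U$.  By \eqref{eq:t2} and
  \eqref{eq:t3}, it also does so on the $\ps{m}_j$ and $\ps{b}_j$, and
  hence on the $\ps{a}_j$.
\end{proof}

\subsubsection{Double-Point Move}

Let $\Gamma$ be the diagram with the bigon, drawn with both strands
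running from left to right.  At the left crossing, let $a_1$ be the
letter of the left and right quadrants.  Define $a_2$ likewise at the
right crossing, and set $b_i=\bar a_i$.  The bigon has word
$[\ps{a}_1\ps{a}_2]$ and area $0$, so $l(b_1)=l(a_2)$ and
$l(b_2)=l(a_1)$.  Every other polygon has positive area.  Hence
\[
  \df b_1^k=a_2^k+\cdots,\qquad \df b_2^k=a_1^k+\cdots,
\]
where the omitted terms involve only shorter generators.

List the generators by length, with the $c^k$ and $b_i^k$ last among
those of equal length.  Lemma~\ref{lem:cancel} shows that $\alg$ is tame
isomorphic to a twofold stabilization of
$\mathcal{B}=\alg/(b_i^k,\df b_i^k)$.  The generators of $\mathcal{B}$
are those of $\alg'$, so the quotient map is an algebra homomorphism
$\psi:\alg\to\alg'$.  It remains to show that $\psi\df y=\df'y$ for the
generators $y$ outside $U$.

Since $\psi$ kills the $\ps{b}_i$, the edge series do not change across
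$U$ after $\psi$ is applied.  Thus $\psi\df_0y=\df_0'y$.

For the external differential, let $\Psi$ be the part of $\Phi$ that
comes from polygons, other than the bigon, with no $b_i$ corner.  Since
$\psi\df\ps{b}_i=0$,
\begin{equation} \label{eq:fixed}
  \psi(\ps{a}_2)=\psi(\nabla_{a_1}\Psi),\qquad
  \psi(\ps{a}_1)=\psi(\nabla_{a_2}\Psi).
\end{equation}
These equations determine the two series $\psi(\ps{a}_i)$.  Indeed, the
areas in $\Psi$ are at least some $\epsilon>0$, so two solutions that
agree modulo $T^s$ also agree modulo $T^{s+\epsilon}$.

Now list the pieces of the polygons in $\Psi$.  A piece with a corner is
the single cell at that corner, since both sides of that cell on
$\Gamma$ belong to the boundary.  It is therefore the left cell, with
letter $a_1$, or the right cell, with letter $a_2$.  Suppose that a
piece without corners has boundary along one strand.  Each edge of the
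other strand on that side ends at a straight pass, and so is interior.
The piece is then the whole of that side.  The only other piece is $U$
itself.

In $\Gamma'$, the possible pieces are $U$, one side of either strand,
and the \textbf{neck} between the strands.  Divide the neck into left
and right halves by a vertical segment $\sigma$, which shrinks to the
point of tangency at the critical time.  An \textbf{open polygon} is
defined like a polygon on $\Gamma'$, except that some of its sides,
called \textbf{ends}, may be copies of $\sigma$.  An end is a left end
or a right end according to the half of the neck that it bounds.  The
two lists of pieces give a bijection
\[
  \{\text{polygons in }\Psi\}\longleftrightarrow
  \{\text{open polygons with no piece equal to the whole neck}\}.
\]
It takes $a_1$ corners to left ends and $a_2$ corners to right ends, and
it preserves area and all other symbols.

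Let $N_1$ be the sum of the weighted words of all open polygons with
exactly one end, a left end, each read from that end.  Define $N_2$ in
the same way for right ends.  These are series, since all regions of
$F\setminus(\Gamma'\cup\sigma)$ have positive area.

Consider a disk counted by $N_1$, by $N_2$, or by $\df_1'\ps{y}$.  It
has a distinguished end, corner, or passage through the mark.  Cut it
along $\sigma$ in each piece that is a whole neck, and single out the
distinguished component.  This component corresponds to a polygon of
$\Psi$.  Every cut separates the disk.  So at each left end created on
this component hangs a disk of $N_2$, and at each right end created on
it hangs a disk of $N_1$.  Conversely, these hanging disks may be chosen
arbitrarily and independently.  Writing $\psi_N$ for the substitution
$\ps{a}_1\mapsto N_2$, $\ps{a}_2\mapsto N_1$, $\ps{b}_i\mapsto0$, this
decomposition says that
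\[
  N_1=\psi_N(\nabla_{a_1}\Psi),\qquad
  N_2=\psi_N(\nabla_{a_2}\Psi),\qquad
  \df_1'\ps{y}=\psi_N(\df_1\ps{y}).
\]
The first two equations are \eqref{eq:fixed}, so $\psi_N=\psi$ by
uniqueness.  The third then gives $\psi\df_1y=\df_1'y$.  Thus
$\mathcal{B}=\alg'$ as DGAs.  This completes the proof of
Theorem~\ref{thm:inv}, and with it that of Theorem~\ref{thm:main}. \qed

\end{document}
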